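\documentclass[11pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{introtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand\P{\mathbb P}
\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}
\newcommand\CC{\mathcal C}
\newcommand\T{\mathbf T}
\newcommand\eps{\varepsilon}

\begin{document}

\title{The Halphen cubics and a triple plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\renewcommand\thefootnote{}\footnotetext{\noindent
{\it Keywords}: abelian surfaces, cyclic covers, dual Hesse configuration, Halphen cubics.\\
{\it Mathematics Subject Classification (2020)}: 14E20, 14H52, 14J26, 14K12.}}

\begin{abstract}
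Bauer, Harbourne, Ro\'e and Szemberg found the singularities of the union of the
Halphen cubics of order $m$, and showed that these cubics form the
Roulleau-Urz\'ua configuration. We deduce both theorems from one degree count on
the triple plane branched along the dual Hesse lines. The proof uses only
textbook facts, and it also establishes the existence of the Roulleau-Urz\'ua map.
\end{abstract}

\section*{Introduction}

Let $T=\C/\Z[\zeta]$ with $\zeta=e^{2\pi i/6}$, and let $n=3m$ with $m\ge1$.
There are two ways to attach an arrangement of $\frac43(n^2-3)$ plane cubics to
the $n$-torsion points of $T$.

The first starts from Hirzebruch's arrangement \cite{Hirz} of $4n^2$ elliptic
curves on $T\times T$. Roulleau and Urz\'ua \cite{RU} transport it by a rational
map of degree 3 to a blow-up of $\P^2$, and Roulleau \cite{Rou} shows that the
Harbourne indices of the resulting plane curves tend to $-4$. The second, due to
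Bauer, Harbourne, Ro\'e and Szemberg \cite{BHRS}, stays in the plane. The dual
Hesse configuration determines four pencils of cubics, and the values of $\wp'$
at the $n$-torsion points select $3m^2-1$ members of each. These are the
\emph{Halphen cubics of order $m$}; for $m=1$ they are eight classical curves
(see \cite{AD}). The two main results of \cite{BHRS} are the following.

\begin{introtheorem}\label{sing}
The union $H(n)$ of the Halphen cubics of order $m=n/3$ has multiplicity $n^2-3$
at each of the 12 vertices of the dual Hesse configuration, and it has $n^2/3-1$
triple points infinitely near to each vertex. Its other singularities are
$(n^2-3)(n^2/3-3)$ quadruple points.
\end{introtheorem}

\begin{introtheorem}\label{main}
For every $n=3m$, the Roulleau-Urz\'ua configuration attached to the $n$-torsion
points consists exactly of the Halphen cubics of order $m$.
\end{introtheorem}

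In \cite{BHRS} these have separate proofs. For Theorem \ref{sing}, each pencil
is restricted to the members of the others, and torsion cosets are compared
with the help of a uniqueness lemma for triple covers and of the Hesse group.
For Theorem \ref{main}, the starting point is the description of the quotient
of $T\times T$ in \cite[Proposition 3.1]{RU}, which rests on simple
connectedness, a computation of Chern numbers, and the projective rigidity of
the dual Hesse configuration. The linear series of the quotient map is then
determined, the images of the contracted curves are computed from the theta
group, and tangent directions at these images are compared.

We go in the opposite direction, from the plane to the abelian surface. On the
cyclic triple cover branched along the nine lines, each of the four pencils
lifts to a map to $T$. Members of two different pencils have $9-6=3$ moving
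intersection points, and this forces any two of the lifts to give a map of
degree one to $T\times T$. So the lifts are four linear forms on $T\times T$,
any two of which are coordinates. Theorem \ref{sing} becomes a count of torsion
points. Theorem \ref{main} follows because Hirzebruch's four forms are
essentially the only ones with this property. No result of \cite{BHRS} or
\cite{RU} is used.

Several ingredients are known. The relation between the dual Hesse lines and
$T\times T$ is attributed in \cite{RU} to Comessatti (see \cite[\S2]{CC}).
Lifting pencils to cyclic covers is a standard method for studying their
Albanese varieties \cite{ACL}. Closest to our construction is work of Guillot,
Mendes, Mendson and Puchuri on foliations \cite[\S2.2]{GMMP}: they lift two of
the four pencils to the same cover, and prove with an auxiliary pencil of conics
that the resulting map to $T\times T$ is birational. The counting of multiple
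points on $T\times T$ follows \cite{Hirz} and \cite[\S3]{RU}. What we add is that
a degree count handles all pairs of pencils at once, and that this suffices for
both theorems.

Section \ref{sec:plane} defines the Halphen cubics, constructs the lifts, and
proves Theorem \ref{sing} in a refined form. Section \ref{sec:RU} identifies the
triple cover with the Roulleau-Urz\'ua map and proves Theorem \ref{main}.

\section{The Halphen cubics and their triple cover}\label{sec:plane}

Put $\eps=\zeta^2$. The \emph{dual Hesse configuration} consists of the nine
lines on which
\[ D=(x^3-y^3)(y^3-z^3)(z^3-x^3) \]
vanishes. Its 12 \emph{vertices} fall into four blocks $Z_t$ of three points,
indexed by $t\in\T=\{v,h,\delta,\gamma\}$. The block $Z_v$ consists of the
coordinate points, and $Z_h,Z_\delta,Z_\gamma$ consist of the points
$(1:\eps^i:\eps^j)$ with $i+j\equiv0,1,2\pmod 3$ respectively. Each line
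contains one coordinate point and prescribes one of $i$, $j$, $j-i$. Hence each
line contains exactly one point of each block, and each vertex lies on three
lines. The vertices thus account for all 36 pairs of lines.

Let $M=\{0,1,\infty\}$, and write $Z_t=\{t_0,t_1,t_\infty\}$ with $t_\infty$ on
the line $y=z$. Let $\Lambda_t$ be the set of nine vertices outside $Z_t$. For
$u\in M$, let $C_{t_u}$ be a cubic form defining the three lines through $t_u$.

\begin{lemma}\label{pencil}
The cubics through $\Lambda_t$ form a pencil $\CC_t$ containing
$C_{t_0},C_{t_1},C_{t_\infty}$. Any two members meet transversally at the points
of $\Lambda_t$ and nowhere else.
\end{lemma}

\begin{proof}
The three lines through a point of $\Lambda_t$ meet $Z_t$ in three different
points, so each $C_{t_u}$ contains $\Lambda_t$. Given any cubic form vanishing on
$\Lambda_t$, subtract a multiple of $C_{t_\infty}$ so that it also vanishes at
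$t_0$. It now has four zeros on each line of $C_{t_0}$, so it is a multiple of
$C_{t_0}$. The last claim follows from B\'ezout's theorem, since $C_{t_0}$ and
$C_{t_\infty}$ have no common component.
\end{proof}

We can therefore scale the three forms so that $C_{t_0}+C_{t_\infty}=C_{t_1}$
and $C_{t_0}C_{t_1}C_{t_\infty}=D$. The member of $\CC_t$ with parameter
$u\in\C$ is $C_{t_u}=C_{t_0}+uC_{t_\infty}$. It is a level curve of the function
$g_t=-C_{t_0}/C_{t_\infty}$, which satisfies
\begin{equation}\label{cube}
   g_t(g_t-1)=D/C_{t_\infty}^3 .
\end{equation}

Let $X\to\P^2$ be the blow-up of the vertices, $L$ the class of a line, $E_p$
the exceptional curve over $p$, and $E=\sum E_p$. A tilde denotes strict
transform on $X$. By Lemma \ref{pencil}, $g_t$ is a morphism $X\to\P^1$ whose
fibers have class
\[ G_t=3L-\sum_{p\in\Lambda_t}E_p . \]
The fiber over $u$ is $\tilde C_{t_u}$ if $u\notin M$, and
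$\tilde C_{t_u}+3E_{t_u}$ if $u\in M$.

\paragraph{The torsion parameters.}
Since the lattice of $T$ is invariant under $\eps$, we have
$\wp(\eps a)=\eps\wp(a)$ and $\wp'^2=4\wp^3+c^2$ for some $c\ne0$. The functions
$f=\frac12(1+\wp'/c)$ and $r=c^{-2/3}\wp$ therefore identify $T$ with the
plane cubic
\begin{equation}\label{curve}
   f(f-1)=r^3,\qquad\text{where}\quad f(\eps a)=f(a),\quad r(\eps a)=\eps r(a).
\end{equation}
So $f:T\to\P^1$ is the quotient by $\eps$, and $f(0)=\infty$. It is ramified
exactly at the three fixed points of $\eps$, which form the subgroup
$F=f^{-1}(M)$ of $T[3]$. Set
\[ \P^1[n]=f(T[n]\setminus F), \]
a set of $(n^2-3)/3$ points. The \emph{Halphen cubics of order $m$} are the
curves $C_{t_u}$ with $t\in\T$ and $u\in\P^1[n]$.

\begin{remark}\label{choices}
The six maps $a\mapsto\pm a+p$ with $p\in F$ commute with $\eps$, preserve
$T[n]$, and induce all permutations of $F$. Hence $\P^1[n]$ is invariant under
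every automorphism of $\P^1$ preserving $M$. The Halphen cubics thus do not
depend on how the points of each block are named, and our definition agrees with
that of \cite{BHRS}. They are also permuted by every projectivity preserving the
nine lines. Indeed, such a map permutes the blocks, because two vertices lie in
the same block exactly when none of the nine lines joins them.
\end{remark}

\paragraph{The triple cover.}
Let $A=T\times T$. We shall use the following standard facts.
\begin{itemize}
\item[(A)] A birational morphism of smooth projective surfaces is a composition
   of blow-ups of points, one for each contracted curve \cite[II.11]{Bea}.
\item[(B)] A rational map $A\dashrightarrow T$ is a morphism. If it sends $0$ to
   $0$, it is a linear form in the coordinates $z_1,z_2$ of $A$ with
   coefficients in $\Z[\zeta]$ \cite[\S\S1.2, 4.9]{BL}.
\end{itemize}
The strict transforms $\tilde\ell$ of the nine lines are disjoint, and their sum
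has class $3(3L-E)$. So the equation $s^3=D$ defines a cyclic triple cover
$q:Y\to X$ branched exactly along them, with $Y$ smooth and connected
\cite[I.17]{BHPV}. Let $\rho$ be the covering transformation $s\mapsto\eps s$,
and let $R_\ell=q^{-1}(\tilde\ell)\cong\P^1$ be the nine ramification curves.

By \eqref{cube}, the rational functions $g_t\circ q$ and $s/C_{t_\infty}$ on $Y$
satisfy the equation \eqref{curve} of $T$. They define a rational map
$\psi_t:Y\dashrightarrow T$. It is a morphism, because the exceptional curves of
a resolution of its indeterminacy are rational and hence map to points of $T$.
By construction,
\begin{equation}\label{lift}
   f\circ\psi_t=g_t\circ q,\qquad \psi_t\circ\rho=\eps\psi_t .
\end{equation}

\begin{proposition}\label{key}\
\begin{itemize}
\item[\rm a)] The morphism $\Psi=(\psi_v,\psi_h):Y\to A$ is the blow-up of
   $F\times F$, and its exceptional curves are the $R_\ell$.
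\item[\rm b)] We have $\psi_t=\pi_t\circ\Psi$ for linear forms $\pi_t:A\to T$,
   and $(\pi_t,\pi_{t'})$ is an automorphism of $A$ whenever $t\ne t'$.
\end{itemize}
\end{proposition}

\begin{proof}
For $t\ne t'$ the sets $\Lambda_t$ and $\Lambda_{t'}$ share six points, so
$(g_t,g_{t'}):X\to\P^1\times\P^1$ has degree $G_t\cdot G_{t'}=9-6=3$. In the
identity
\[ (f\times f)\circ(\psi_t,\psi_{t'})=(g_t,g_{t'})\circ q \]
both $f\times f$ and the right hand side have degree 9. Hence
$(\psi_t,\psi_{t'}):Y\to A$ is birational.

a) As $f$ and $q$ are finite, $\Psi$ contracts a curve exactly when $g_v$ and
$g_h$ both contract its image in $X$. The members of $\CC_v$ are the diagonal
cubics whose coefficients add up to zero, and these are smooth except for the
three triples of lines. So the curves contracted by $g_v$ are the $\tilde\ell$,
the $E_p$ with $p\in Z_v$, and the smooth fibers. Their intersection numbers
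with $G_h$ are $0$, $1$ and $3$ respectively. Thus $\Psi$ contracts just the
nine curves $R_\ell$. If $\ell$ joins $v_u$ and $h_{u'}$, then
$\Psi(R_\ell)=(f^{-1}(u),f^{-1}(u'))$. These are the nine distinct points of
$F\times F$, and a) follows from (A).

b) By (B), $\pi_t=\psi_t\circ\Psi^{-1}$ is a morphism. If $\ell$ is the line
$y=z$, all four $g_t$ equal $\infty$ on $\tilde\ell$, so all four $\psi_t$
vanish on $R_\ell$. Hence $\pi_t(0)=0$, and $\pi_t$ is a linear form. The
endomorphism $(\pi_t,\pi_{t'})$ of $A$ is birational, so it is an automorphism.
\end{proof}

For $a\in T$ let $N_{t,a}=\pi_t^{-1}(a)$; we use the same name for its strict
transform on $Y$. By b), these curves are isomorphic to $T$, and for $t\ne t'$
the curves $N_{t,a}$ and $N_{t',a'}$ meet on $A$ transversally in one point.
Also, $\pi_t$ commutes with $\eps$, so $\pi_t(F\times F)\subset F$.

\begin{corollary}\label{dictionary}
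Let $a\in T$ and $u=f(a)$.
\begin{itemize}
\item[\rm a)] If $a\in F$, then $q^{-1}(E_{t_u})=N_{t,a}$.
\item[\rm b)] If $a\notin F$, then
   $q^*\tilde C_{t_u}=N_{t,a}+N_{t,\eps a}+N_{t,\eps^2a}$, and $q$ maps each of
   the three curves isomorphically onto $\tilde C_{t_u}$.
\end{itemize}
\end{corollary}

\begin{proof}
By \eqref{lift} we have $q^*g_t^*(u)=\psi_t^*f^*(u)$. For a), remove the
components $R_\ell$ from both sides. In b) no $R_\ell$ occurs, since
$\pi_t(F\times F)\subset F$. The three curves are disjoint and cyclically
permuted by $\rho$, so each is isomorphic to the quotient of their union.
\end{proof}

\paragraph{The singularities.}
We can now prove the refinement of Theorem \ref{sing} given in
\cite[Section 1]{BHRS}.

\begin{theorem}\label{refined}
The curve $\tilde H(n)\subset X$ has class\footnote{The arXiv version of
\cite{BHRS} has the coefficient $9(3m^2-1)$ for $E$, a misprint for $3(3m^2-1)$.}
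$(n^2-3)(4L-E)$. Its singularities are $(n^2-3)/3$ ordinary triple points on
each $E_p$, and $(n^2-3)(n^2-9)/3$ ordinary quadruple points outside $E$. Each
component contains 9 triple points and $n^2-9$ quadruple points, and together
these form a coset of its $n$-torsion subgroup.
\end{theorem}

\begin{proof}
The class is $\frac13(n^2-3)\sum_tG_t$, and $\sum_tG_t=12L-3E$.

The curve $\tilde H(n)$ is disjoint from the $\tilde\ell$. Over their complement,
$q$ is an unramified triple cover with total space $A\setminus(F\times F)$. By
Corollary \ref{dictionary}, the preimage $N$ of $\tilde H(n)$ is the union of
the $N_{t,a}$ with $t\in\T$ and $a\in T[n]\setminus F$. So all singularities are
ordinary, and the multiplicity of $N$ at a point $P$ is the number of indices
$t$ with $\pi_t(P)\in T[n]\setminus F$.

Any two of the $\pi_t$ are coordinates on $A$. Hence, if two of the values
$\pi_t(P)$ lie in $T[n]$, then $P\in A[n]$ and all four do. Likewise, if two lie
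in $F$, then $P\in F\times F$. The singular points of $N$ are therefore the
$n^4-9$ points of $A[n]\setminus(F\times F)$, and each lies on at most one of
the twelve curves $N_{t,a}$ with $a\in F$. It is a triple point if it lies on
one of them, and a quadruple point otherwise.

These twelve curves are the preimages of the $E_p$. Each contains $n^2$ points
of $A[n]$, three of them in $F\times F$, and so carries $n^2-3$ triple points.
This leaves
\[ n^4-9-12(n^2-3)=(n^2-3)(n^2-9) \]
quadruple points. Dividing by 3 gives the numbers on $X$.

Finally, $q$ identifies a component of $\tilde H(n)$ with a component $N_{t,a}$
of $N$. The singular points on it form the coset $N_{t,a}\cap A[n]$. The triple
ones are its intersections with the nine curves $N_{t',a'}$ for which $t'\ne t$
and $a'\in F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sing}]
The multiplicity of $H(n)$ at a vertex $p$ is $\tilde H(n)\cdot E_p=n^2-3$. The
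remaining claims are contained in Theorem \ref{refined}.
\end{proof}

\paragraph{The cubics of order two.}
Although they are not needed for the theorems, the equations for $m\le2$ are
easily obtained from \eqref{curve}. As observed in \cite{BHRS}, the invariance
in Remark \ref{choices} forces the two points of $\P^1[3]$ to be the roots of
$u^2-u+1$. So, with $k=r^3=f(f-1)$, the group $T[3]$ is given by
$k\in\{0,-1,\infty\}$. The tangent construction gives
\[ r(2a)=\Bigl(\frac{3r^2}{2f-1}\Bigr)^2-2r=r\,\frac{k-2}{4k+1},
   \qquad\text{so}\qquad k(2a)=\frac{k(k-2)^3}{(4k+1)^3}, \]
where the right hand sides are evaluated at $a$. Since
$k(k-2)^3+(4k+1)^3=(k+1)\bigl((k+1)^3+54k^2\bigr)$, the 44 Halphen cubics of
order two are the $C_{t_0}+uC_{t_\infty}$ with
\[ (u^2-u+1)(u+1)(u-2)(2u-1)\bigl((u^2-u+1)^3+54u^2(u-1)^2\bigr)=0 . \]

\section{The Roulleau-Urz\'ua map}\label{sec:RU}

Let $B$ be the blow-up of $A$ at $F\times F$, and let $\sigma$ be the
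automorphism of $B$ induced by multiplication by $\eps$. Hirzebruch's four
curves on $A$ are
\[ V=\{z_1=0\},\quad H=\{z_2=0\},\quad \Delta=\{z_2=z_1\},\quad
   \Gamma=\{z_2=\zeta z_1\}. \]
They have twelve translates by $F\times F$. The \emph{Roulleau-Urz\'ua map}
$\varphi:B\to\P^2$ is the quotient map $B\to B/\langle\sigma\rangle$, followed
by a birational morphism to $\P^2$ that contracts exactly the images of the
strict transforms of these twelve curves. This determines $\varphi$ up to a
projectivity, and coordinates are chosen so that the exceptional curves of $B$
map onto the lines $D=0$. By Remark \ref{choices}, the remaining freedom does
not affect Theorem \ref{main}. The existence of $\varphi$ is part of the next
statement.

\begin{theorem}\label{identify}
After composing $\Psi$ with an automorphism of $A$, and exchanging the names
$\delta$ and $\gamma$ if necessary, the kernels of
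$\pi_v,\pi_h,\pi_\delta,\pi_\gamma$ are $V,H,\Delta,\Gamma$. If $Y$ is then
identified with $B$ by means of $\Psi$, the composition $Y\to X\to\P^2$ is the
Roulleau-Urz\'ua map.
\end{theorem}

\begin{proof}
Initially $\pi_v=z_1$ and $\pi_h=z_2$. By Proposition \ref{key}\,b), the
determinant of any two of the four forms is a unit of $\Z[\zeta]$. Hence
\[ \ker\pi_\delta=\{z_2=\alpha z_1\},\qquad \ker\pi_\gamma=\{z_2=\beta z_1\}, \]
where $\alpha$, $\beta$ and $\alpha-\beta$ are units. Thus $\alpha$ and $\beta$
are sixth roots of unity at distance 1. Exchanging $\delta$ and $\gamma$ if
necessary, we have $\beta=\zeta\alpha$. The automorphism
$(z_1,z_2)\mapsto(\alpha z_1,z_2)$ commutes with $\eps$, preserves $F\times F$,
and takes the four kernels to $V,H,\Delta,\Gamma$.

Now $Y=B$ by Proposition \ref{key}\,a), and $\rho=\sigma$ by \eqref{lift}, so
$q$ is the quotient by $\sigma$. The twelve translates are the $N_{t,a}$ with
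$a\in F$. By Corollary \ref{dictionary}\,a), their images are the $E_p$, which
are exactly the curves contracted by $X\to\P^2$. Finally, each exceptional curve
$R_\ell$ maps onto the line $\ell$.
\end{proof}

\begin{remark}
The linear series of $\varphi$, found in \cite[Theorem 2.1]{BHRS}, plays no role
here, but it can now be read off. The line $\ell_0=\{y=z\}$ pulls back to
$3R_{\ell_0}+\sum_tN_{t,0}$. The origin lies on all four kernels, and each other
point of $F\times F$ lies on exactly one. In terms of total transforms the
pullback is therefore $V+H+\Delta+\Gamma-\sum_\ell R_\ell$. The series is
complete, because
$q_*q^*\mathcal O_X(L)=\bigoplus_{i=0}^2\mathcal O_X\bigl(L-i(3L-E)\bigr)$ and
the summands with $i>0$ have no nonzero sections.
\end{remark}

\paragraph{The two configurations.}
Hirzebruch's arrangement consists of the translates of $V,H,\Delta,\Gamma$ by
$A[n]$. The \emph{Roulleau-Urz\'ua configuration} is the set of plane curves
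that occur as images under $\varphi$ of their strict transforms.

\begin{proof}[Proof of Theorem \ref{main}]
Each $\pi_t$ is a coordinate on $A$, so it maps $A[n]$ onto $T[n]$. By Theorem
\ref{identify}, Hirzebruch's arrangement therefore consists of the curves
$N_{t,a}$ with $t\in\T$ and $a\in T[n]$. By Corollary \ref{dictionary}, the map
$\varphi$ contracts $N_{t,a}$ to a vertex if $a\in F$, and otherwise maps it
onto the member of $\CC_t$ with parameter $f(a)$. As $a$ runs through
$T[n]\setminus F$, this parameter runs through $\P^1[n]$. The image curves are
thus exactly the Halphen cubics of order $m$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{ACL} E.~Artal Bartolo, J.~I.~Cogolludo-Agust\'{\i}n, A.~Libgober:
Albanese varieties of cyclic covers of the projective plane and orbifold
pencils. Nagoya Math. J. 227 (2017); arXiv:1702.07328.

\bibitem{AD} M.~Artebani, I.~Dolgachev: The Hesse pencil of plane cubic curves.
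Enseign. Math. (2) 55 (2009), 235--273.

\bibitem{BHPV} W.~Barth, K.~Hulek, C.~Peters, A.~Van de Ven: Compact complex
surfaces. Second edition, Springer, 2004.

\bibitem{BHRS} Th.~Bauer, B.~Harbourne, J.~Ro\'e, T.~Szemberg: The Halphen
cubics of order two. Collect. Math. 68 (2017); arXiv:1603.04480.

\bibitem{Bea} A.~Beauville: Complex algebraic surfaces. Second edition,
Cambridge University Press, 1996.

\bibitem{BL} Ch.~Birkenhake, H.~Lange: Complex abelian varieties. Second
edition, Springer, 2004.

\bibitem{CC} F.~Catanese, C.~Ciliberto: On the irregularity of cyclic coverings
of algebraic surfaces. In: Geometry of complex projective varieties (Cetraro,
1990), Mediterranean Press, Rende, 1993, 89--115.

\bibitem{GMMP} A.~Guillot, L.~G.~Mendes, W.~Mendson, L.~Puchuri: Explicit
integration, birational models and symmetries of Lins Neto's exceptional
families of foliations. Preprint, 2026; arXiv:2608.21954.

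\bibitem{Hirz} F.~Hirzebruch: Chern numbers of algebraic surfaces: an example.
Math. Ann. 266 (1984), 351--356.

\bibitem{Rou} X.~Roulleau: Bounded negativity, Miyaoka-Sakai inequality and
elliptic curve configurations. Int. Math. Res. Not. (2017); arXiv:1411.6996.

\bibitem{RU} X.~Roulleau, G.~Urz\'ua: Chern slopes of simply connected complex
surfaces of general type are dense in $[2,3]$. Ann. of Math. (2) 182 (2015),
287--306; arXiv:1402.5801.

\end{thebibliography}

\end{document}
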